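# Spectral conservation laws for Melnikov systems: a gonality criterion and arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinevich and Taimanov constructed finite-gap solutions of the KP equation with self-consistent sources. When each source is a periodic product of Floquet functions, their solutions preserve the Floquet multipliers while gluing or ungluing double points. We study all smooth doubly periodic solutions, with generalized Floquet sources whose products need not be periodic. We prove that $N$ sources preserve the multiplier curve whenever its gonality exceeds $N$, and that a generic potential has infinite gonality. An explicit two-source solution shows that the hypothesis cannot be dropped. Conversely, every local deformation of the monodromy that fixes the curve is realized by a Melnikov flow, at singular points of any type. For KdV with sources at fixed energies, conservation holds with no hypothesis on the sources.

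## 1. Setting and results

Let $u(x,y)$ be smooth and complex-valued, with periods $2\pi$ in $x$ and $T$ in $y$. Let $\gamma_1,\gamma_2$ be the two period shifts and $\Lambda\cong\mathbb Z^2$ the group they generate. Put
$$L=\partial_y-\partial_x^2+u,\qquad L^\dagger=-\partial_y-\partial_x^2+u .$$

A *generalized Floquet solution* is a smooth solution on $\mathbb R^2$ whose $\Lambda$-translates span a finite-dimensional space. Let $V$ and $V^*$ be the spaces of such solutions for $L$ and $L^\dagger$. They contain all finite sums of Floquet solutions and of their derivatives in the spectral parameter.

The Melnikov system with $N$ sources is
$$u_t=[B,L]+2\partial_x\sum_{k=1}^N\psi_k\psi_k^*,\qquad \psi_k\in V,\quad\psi_k^*\in V^*. \tag{1}$$
Here $B$ is a differential operator in $x$ with smooth doubly periodic coefficients such that $[B,L]$ is a function. The flows of the KP hierarchy have this form. For example, $B=\partial_x^3-\frac32u\partial_x-\frac34(u_x+\partial_x^{-1}u_y)$ gives
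$$[B,L]=\tfrac14u_{xxx}-\tfrac32uu_x+\tfrac34\partial_x^{-1}u_{yy}.$$
A *solution* is smooth in $(x,y,t)$, doubly periodic, and defined on a time interval.

We call the source *balanced* if the tensor $\Theta=\sum\psi_k\otimes\psi_k^*$ is $\Lambda$-invariant. This holds when the $\psi_k,\psi_k^*$ are Floquet solutions and every product $\psi_k\psi_k^*$ is nonzero and periodic.

### The multiplier curve

For $z\in\mathbb C^*$, let $M(z)$ be the operator $f(\cdot,0)\mapsto f(\cdot,T)$ on solutions of $Lf=0$ with $\gamma_1f=zf$. It is smoothing, hence of trace class. Set
$$D_u(z,\mu)=\det\bigl(I-\mu^{-1}M(z)\bigr),\qquad X=X_u=\{D_u=0\}\subset(\mathbb C^*)^2 .$$
Then $X$ is the set of Floquet multipliers of $L$. Conservation of $D_u$ implies conservation of every quantity defined by the multipliers.

The curve $X$ is reduced and irreducible (Lemma 2), and usually has infinite genus. A meromorphic function has *valence at most $n$* if it takes each value at most $n$ times. The *gonality* $\operatorname{gon}(u)\in\mathbb N\cup\{\infty\}$ is the least valence of a nonconstant meromorphic function on the normalization of $X$. For finite-gap potentials this is the classical gonality.

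Let $w=(a,b)\in X$, and let $m$ be the algebraic multiplicity of the eigenvalue $b$ of $M(a)$. For $z$ near $a$, restrict $M(z)$ to the spectral subspace of the $m$ eigenvalues near $b$. In a holomorphic basis this gives the *local monodromy matrix* $\mathsf M(z)$, defined up to holomorphic conjugation. The Floquet solutions with multipliers $w$ correspond to $\ker(\mathsf M(a)-b)$. A singular point is completely *glued* when this kernel is one-dimensional.

### Previous results

Grinevich and Taimanov [GT, §5] construct solutions of (1) from a compact Riemann surface with $N$ pairs of marked points. They observe that the multipliers are preserved if each source is a periodic product of Floquet functions, and that double points are glued or unglued. See also the survey [T]. Their conservation argument goes back to work on the conformal flow of tori [GS2, GT1].

Binary Darboux transformations give solutions with sources on general backgrounds [CDM]. Vertex operators create multiple points on compact spectral curves [N]. Periodic KdV with a source made of products of Floquet solutions was integrated by the inverse spectral method in [KY].

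The conservation results in these works concern balanced sources. I know of no earlier criterion for conservation when only $u$ is assumed periodic.

### New results

**Theorem A (conservation).** Let $u$ be a solution of (1) on an interval containing $0$.

1. If the source is balanced at all times, then $D_{u(t)}$ is independent of $t$.
2. If $N<\operatorname{gon}(u(0))$, then the source is automatically balanced at all times. Hence $D_{u(t)}$ is independent of $t$.
3. If $X_u$ has only finitely many singular points, then $\operatorname{gon}(u)=\infty$. Infinite gonality holds on a residual set of potentials in $C^\infty$, both real and complex.

Part 1 adapts the known argument to arbitrary smooth potentials. Parts 2 and 3 are the main result. For generic initial data, every periodic solution with any number of sources preserves the multiplier curve throughout its lifetime.

**Theorem B (failure of conservation).** The KP equation with two sources has a real solution of gonality $2$ for which the total source $\psi_1\psi_1^*+\psi_2\psi_2^*$ is doubly periodic, but neither $X_u$ nor $\iint u^2$ is conserved. For $N=1$ and $N=2$, the strict inequality in Theorem A(2) cannot be relaxed.

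**Theorem C (realization).** Let $u^0$ be any solution of a source-free flow of the KP hierarchy, possibly the zero flow. Let $\mathsf M^1,\dots,\mathsf M^r$ be the local monodromy matrices of $u^0(0)$ at distinct points $w_1,\dots,w_r$. Let $\mathsf M^i_t(z)$ be any germs holomorphic in $(t,z)$ with
$$\mathsf M_0^i=\mathsf M^i,\qquad\det(\mu-\mathsf M^i_t(z))=\det(\mu-\mathsf M^i(z)).$$
Then, for small $|t|$, the same flow with finitely many balanced sources has a solution $u$ with $u(0)=u^0(0)$ whose local monodromy matrix at $w_i$ is $\mathsf M^i_t$.

In particular, any finite set of singular points, of any types, can be completely glued for all small $t\ne0$.

The gluing of an ordinary double point in [GT] is the case of a finite-gap $u^0$ with $\mathsf M_t=\begin{pmatrix}\mu_1(z)&t\\0&\mu_2(z)\end{pmatrix}$. The solutions in Theorem C are in general complex-valued.

**Theorem D (KdV).** Let $u(x,t)$ be a smooth complex solution, $2\pi$-periodic in $x$, of
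$$u_t=\tfrac14u_{xxx}-\tfrac32uu_x+2\partial_x\sum_{k=1}^N\psi_k\psi_k^* .$$
Suppose $\psi_k,\psi_k^*$ are arbitrary solutions of $-\psi''+u\psi=E_k\psi$, with $E_k\in\mathbb C$ independent of $t$. Then the Hill discriminant of $u$ is independent of $t$.

## 2. The multiplier curve

Curves of this kind are studied in [K, FKT]. We prove the facts we need for complex potentials.

Write $z=e^{2\pi p}$ and $f=e^{px}h$. Then $M$ becomes the time-$T$ map $M_u[p]$ of
$$h_y=(\partial_x+p)^2h-uh\quad\text{on }L^2(\mathbb R/2\pi\mathbb Z).$$
It is defined for bounded $u$ and is holomorphic in $(p,u)$. Let $X^\circ\subset X$ be the set where $\mu$ is an algebraically simple eigenvalue, that is, where $\partial_\mu D\neq0$.

**Lemma 1.** If $u_j\to u$ weak-$*$ in $L^\infty$, then $M_{u_j}[p]\to M_u[p]$ in operator norm, locally uniformly in $p$.

*Proof.* Let $p_j\to p$, and let $h_j$ be solutions for $(u_j,p_j)$ whose initial data converge weakly in $L^2$ to $h^0$. The energy estimate bounds $h_j$ in $L^2H^1\cap H^1H^{-1}$, so the sequence is precompact in $L^2L^2$. We may therefore pass to the limit in $u_jh_j$.

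Duhamel's formula bounds $h_j(T)$ in $H^1$. Hence $h_j(T)\to M_u[p]h^0$ strongly in $L^2$. The same holds with $u_j$ replaced by $u$. Subtracting gives the norm convergence. ∎

In this situation every relatively compact open subset of $X_u^\circ$ has, for large $j$, a holomorphic injection
$$\iota_j:(z,\mu)\mapsto(z,\mu_j)\in X^\circ_{u_j},$$
where $\mu_j$ is the unique eigenvalue near $\mu$.

We use the Galilean symmetry to compare any potential with a free one. Put
$$s_j=\pi j/T,\qquad u^{[j]}(x,y)=u(x-2s_jy,y),\qquad X_j=X_{u^{[j]}}.$$
The substitution $f\mapsto e^{-s_jx+s_j^2y}f(x-2s_jy,y)$ gives $M_{u^{[j]}}[p-s_j]=e^{Ts_j^2}z^{-j}M_u[p]$. Thus
$$G^j(z,\mu)=\bigl(e^{-2\pi s_j}z,\ e^{Ts_j^2}z^{-j}\mu\bigr)$$
maps $X$ isomorphically onto $X_j$ and preserves multiplicities. It also preserves the function
$$\eta=(\operatorname{Re}p)^2-T^{-1}\log|\mu| .$$

As $j\to\infty$, $u^{[j]}$ converges weak-$*$ to the $x$-average $\bar u(y)$. The curve $X_\infty=X_{\bar u}$ is normalized by
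$$p\mapsto(e^{2\pi p},ce^{Tp^2}),\qquad p\in\mathbb C,\quad c=e^{-\int_0^T\bar u}.$$
On it, $G^j$ acts by $p\mapsto p-s_j$. The set $X_\infty^\circ$ is the $p$-plane minus a discrete subset of $\{\operatorname{Im}p\in\frac12\mathbb Z\}$, so it is connected.

**Lemma 2.** (i) $X$ is irreducible and $X\setminus X^\circ$ is discrete. In particular $D_u$ is reduced.

(ii) If $\chi\in(\mathbb C^*)^2$ and $\chi X\subset X$, then $\chi=(1,1)$.

*Proof.* (i) Let $(e^{2\pi p},e^{Tq})\in X$. Then $(\partial_y+q-(\partial_x+p)^2)h=-uh$ has a nonzero doubly periodic solution. The operator on the left is diagonal in the Fourier basis. Taking real parts of its eigenvalues gives
$$\min_{n\in\mathbb Z}\bigl|\eta-(\operatorname{Im}p+n)^2\bigr|\le\|u\|_\infty .$$
Over a horizontal strip of width $1/4$ in the $p$-plane, $\eta$ is therefore bounded below on $X$ and omits arbitrarily large values $\eta_0$.

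Let $Y$ be an irreducible component of $X$. Choose a strip and an omitted value $\eta_0$ so that $Y\cap\{\eta<\eta_0\}$ has a point over the strip. This part of $Y$ is proper over the strip with finite fibres, so it maps onto the strip.

Fix $p_0$ in the strip with $\operatorname{Im}p_0\notin\frac12\mathbb Z$. Then $Y$ has points over $p_0+s_j$ with $\eta$ bounded. Along a subsequence, their images under $G^j$ converge to a point of $X_\infty^\circ$.

Do the same for a second component $Y'$, along a further subsequence. Choose a connected open set $K\Subset X_\infty^\circ$ containing both limits. For large $j$, the connected set $\iota_j(K)\subset X_j^\circ$ meets both $G^jY$ and $G^jY'$. Hence $Y=Y'$, and $\partial_\mu D$ does not vanish identically on it.

(ii) By (i), $\chi X=X$. So $X_j$ is invariant under multiplication by $(\chi_1,\chi_2\chi_1^{-j})^{\pm1}$. Apply these maps to $\iota_j(w)$ with $w\in X_\infty^\circ$. The eigenvalues are locally bounded uniformly in $j$, so $|\chi_1|=1$.

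Let $j\to\infty$ with $\chi_1^j\to1$. We get $\chi X_\infty\subset X_\infty$. Write $\chi_1=e^{2\pi p_1}$. For each $p$ there is then $n\in\mathbb Z$ with $\chi_2e^{Tp^2}=e^{T(p+p_1+in)^2}$. One $n$ works for uncountably many $p$, and hence for all $p$. This forces $p_1+in=0$ and $\chi_2=1$. ∎

**Local frames.** Let $w=(a,b)\in X$, and put $\Pi(z,\mu)=\det(\mu-\mathsf M(z))$. This is the Weierstrass polynomial of $D$ at $w$. It is squarefree by Lemma 2. For $z$ near $a$ put
$$\mathcal F_z=\{f\in V:\gamma_1f=zf,\ \Pi(z,\gamma_2)f=0\},$$
$$\mathcal F_z^*=\{f^*\in V^*:\gamma_1f^*=z^{-1}f^*,\ \Pi(z,\gamma_2^{-1})f^*=0\}.$$
Restriction to $y=0$ identifies these with the spectral subspaces of $M(z)$ and its transpose. They are therefore dual under $\int_x^{x+2\pi}f^*f\,dx'$, which is independent of $x$ and $y$. Choose holomorphic bases, a row $F(z)$ and a column $F^*(z)$, with
$$\gamma_2F=F\mathsf M,\qquad\gamma_2F^*=\mathsf M^{-1}F^*,\qquad z\int_x^{x+2\pi}F^*(z)F(z)\,dx'=I. \tag{2}$$

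## 3. Balanced sources

For $f\in V$ and $\psi^*\in V^*$, the form
$$\beta(f,\psi^*)=\psi^*f\,dx+(\psi^*f_x-\psi^*_xf)\,dy$$
is closed. If $dg=\beta(f,\psi^*)$ and $\psi\in V$, then
$$L(\psi g)=\psi(g_y-g_{xx})-2\psi_xg_x=-2(\psi\psi^*)_xf. \tag{3}$$

Suppose $\gamma_1f=zf$. For all but finitely many $z$, the operator $z\gamma_1-1$ is invertible on the span of the translates of $\psi^*$. For these $z$ put
$$\omega(f,\psi^*)=\int_x^{x+2\pi}f\cdot(z\gamma_1-1)^{-1}\psi^*\,dx'.$$
Then $d\omega(f,\psi^*)=\beta(f,\psi^*)$, and $\gamma\,\omega(f,\psi^*)=\omega(\gamma f,\gamma\psi^*)$ for $\gamma\in\Lambda$. This is a version of the Cauchy–Baker–Akhiezer kernel of [GO].

For $Z=\sum\phi_i\otimes\phi_i^*\in V\otimes V^*$, define
$$S_Z=\sum\phi_i\phi_i^*,\qquad A_Zf=\sum\phi_i\,\omega(f,\phi_i^*).$$
By (3) and the equivariance of $\omega$,
$$LA_Zf=-2(S_Z)_xf,\qquad\gamma(A_Zf)=A_{\gamma Z}(\gamma f). \tag{4}$$

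**Proof of Theorem A(1).** Fix $t$ and $(z,\mu)\in X^\circ$, with $z$ outside the finite exceptional set. Keeping $z$ fixed, continue $\mu$ and its Floquet solution $f$ smoothly in time.

Differentiate $Lf=0$ in $t$. By (1) and (4), the function $h=f_t-Bf-A_\Theta f$ satisfies $Lh=0$. Since $\Theta$ is invariant,
$$\gamma_1h=zh,\qquad\gamma_2h=\mu h+\dot\mu f.$$
The eigenvalue $\mu$ is algebraically simple, so $\dot\mu=0$.

Thus $\partial_tD$ vanishes on a dense subset of $X$, and hence on $X$. As $D$ is reduced, $k=\partial_tD/D$ is holomorphic on $(\mathbb C^*)^2$. It is continuous in $t$, by Cauchy's formula on small $\mu$-circles free of zeros of $D$. Therefore $D_{u(t)}=D_{u(0)}\exp\int_0^tk$.

The nonzero eigenvalues $\mu_n$ of $M(z)$ and their multiplicities are thus constant. So is $D=\prod(1-\mu_n/\mu)$. ∎

## 4. Unbalanced sources bound the gonality

For $w\in X^\circ$, let $f_w$ be the Floquet solution, chosen locally holomorphically in $w$.

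**Lemma 3.** If $0\ne Z\in V\otimes V^*$, then $A_Zf_w$ does not vanish identically in $w$.

*Proof.* Write $Z=\sum\phi_i\otimes\phi_i^*$ with the $\phi_i$ linearly independent and $\phi_1^*\ne0$. Suppose $A_Zf_w\equiv0$.

Take the frame $F$ at any $(a,b)\in X$. For $z\ne a$ near $a$, the space $\mathcal F_z$ is spanned by solutions $f_w$. Hence
$$\sum_i\phi_i\,\omega(F(z),\phi_i^*)=0.$$
Each $\omega(F(z),\phi_i^*)$ is meromorphic in $z$, and its differential in $(x,y)$ is holomorphic in $z$. Its principal part at $a$ is therefore independent of $(x,y)$. By independence of the $\phi_i$, all these principal parts vanish.

By equivariance, $\omega(F(z),f^*)$ is holomorphic at $a$ for every $f^*$ in the span of the translates of $\phi_1^*$. This span contains a nonzero Floquet solution $f^*$. Its multipliers are $(a^{-1},b^{-1})$ for some $(a,b)\in X$. At that point
$$\omega(F(z),f^*)=\frac a{z-a}\int_x^{x+2\pi}f^*F(z)\,dx'$$
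has a pole, because $\mathcal F_a$ and $\mathcal F_a^*$ are dual. This is a contradiction. ∎

We use the following fact twice. A nonconstant meromorphic function of valence at most $N$, defined off a discrete subset of a Riemann surface, extends meromorphically with the same bound. This follows from Picard's theorem and the open mapping theorem.

**Proposition 4.** Let $\Theta\in V\otimes V^*$ have rank at most $N$, and let $(S_\Theta)_x$ be doubly periodic. If $\Theta$ is not $\Lambda$-invariant, then $\operatorname{gon}(u)\le N$.

*Proof.* Let $\mathcal N$ be the span of the tensors $\gamma\Theta-\Theta$, $\gamma\in\Lambda$. It is nonzero, finite-dimensional and $\Lambda$-stable. Every $Z\in\mathcal N$ has $(S_Z)_x=0$.

*Step 1: $\Lambda$ acts unipotently on $\mathcal N$.* Let $Z\in\mathcal N$ be a joint eigenvector with multipliers $\chi$. By (4) and Lemma 3, $A_Zf_w$ is a nonzero Floquet solution with multipliers $\chi w$, for $w$ in a nonempty open subset of $X$. By Lemma 2, $\chi X\subset X$ and so $\chi=(1,1)$.

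*Step 2: an invariant tensor of small rank.* By Step 1, $\gamma\mapsto\gamma\Theta$ is a polynomial on $\mathbb Z^2$ of some degree $e\ge1$. Choose $\gamma$ at which its top homogeneous part is nonzero, and put
$$Z=\lim_{n\to\infty}n^{-e}\gamma^n\Theta .$$
Then $Z$ is nonzero, is $\Lambda$-invariant, and lies in $\mathcal N$. Its rank is at most $N$, since this condition is closed. Write $Z=\sum_{i=1}^N\phi_i\otimes\phi_i^*$.

*Step 3: a function of small valence.* By (4), $A_Zf_w=h(w)f_w$, where $h$ is holomorphic off a discrete subset of $X$. By Lemma 3, $h\not\equiv0$.

Suppose $h(w)=c\neq0$, and put $g_i=\omega(f_w,\phi_i^*)$. Then
$$f_w=c^{-1}\sum_l\phi_lg_l,\qquad\partial_xg_i=c^{-1}\phi_i^*\sum_l\phi_lg_l .$$
On the line $y=0$, the second equation is a linear ODE system of size $N$ that depends only on $c$. So the functions $f_w(\cdot,0)$ with $h(w)=c$ lie in one space of dimension at most $N$.

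For distinct $w$ these functions are linearly independent. Indeed, different $z$ are separated by $\gamma_1$, and for equal $z$, different $\mu$ are separated by $M(z)$.

Thus $h$ takes each nonzero value at most $N$ times. It is therefore nonconstant, and by openness the bound also holds for the value $0$. It extends to the normalization of $X$. ∎

**Lemma 5.** Let $u_j$ and $u$ be smooth, with $u_j\to u$ weak-$*$ and $\operatorname{gon}(u_j)\le N$. Then $\operatorname{gon}(u)\le N$.

More precisely, along a subsequence there are meromorphic functions $h_j$ of valence at most $N$ on the normalizations of $X_{u_j}$ such that $h_j\circ\iota_j$ converges to a nonconstant function $h$ of valence at most $N$. The convergence is locally uniform in the spherical metric on $X_u^\circ$ minus a finite set.

*Proof.* Choose nonconstant $h_j$ of valence at most $N$. Fix a small coordinate disc in $X_u^\circ$ with its normalized area measure. The image of this measure under $h_j\circ\iota_j$ has no atoms.

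Hersch's lemma [H] says that an atomless probability measure on the unit sphere can be moved by a Möbius map to one with centre of mass $0$. Compose $h_j$ with such a map.

There are at most $3N$ points where $h_j\circ\iota_j\in\{0,1,\infty\}$. Pass to a subsequence along which each of them converges in $X_u^\circ$ or leaves every compact set. By Montel's theorem, a further subsequence converges off the finitely many limit points.

The limit $h$ is nonconstant, because the centre of mass remains $0$ by dominated convergence. It has valence at most $N$ by Hurwitz's theorem, and it extends to the normalization. ∎

**Proof of Theorem A(2).** The set $J=\{t:D_{u(t)}=D_{u(0)}\}$ is closed and contains $0$. Let $t_0\in J$. Then $\operatorname{gon}(u(t_0))>N$, and by Lemma 5 the same holds for $t$ near $t_0$.

By (1), $(S_\Theta)_x$ is periodic. Proposition 4 shows that the source is balanced for $t$ near $t_0$. By part 1, $J$ contains a neighbourhood of $t_0$. So $J$ is the whole interval, and the source is always balanced. ∎

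## 5. Generic potentials have infinite gonality

We prove Theorem A(3). Adding a constant to $u$ only rescales $\mu$, so assume that $u$ has mean zero.

The curve $X_\infty$ has an ordinary double point $w_n$ joining the parameters $p=s_n\pm i/2$, and $G^nw_n=w_0$. Fix a small bidisc $\mathcal U$ about $w_0$. For monodromy operators close to the free one, the curve in $\mathcal U$ has an equation
$$(\mu-\alpha(z))^2=\delta(z), \tag{5}$$
where $\delta$ has exactly two zeros $z_1,z_2$, counted with multiplicity. This piece is nonsingular exactly when $z_1\ne z_2$, and it is then connected.

**Lemma 6.** If $X_j\cap\mathcal U$ is nonsingular for all large $j$, then $\operatorname{gon}(u)=\infty$.

*Proof.* Suppose $\operatorname{gon}(u)=N<\infty$. Since $X_j\cong X$, Lemma 5 applies to $u^{[j]}\to\bar u$. The limit $h$ has finite valence on the $p$-plane, so it is a nonconstant rational function.

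Such a function is not periodic. Hence we can choose $N+1$ integers $n$ with $h(s_n+i/2)\ne h(s_n-i/2)$. For each of them choose disjoint closed discs $K_n^\pm$ about these two values. Take them so small that all the discs together do not cover the sphere.

Choose small disjoint neighbourhoods of these $w_n$, each lying over a closed $z$-disc. We require that the two boundary circles on $X_\infty$ avoid the finite exceptional set of Lemma 5, and that $h$ maps them into the interiors of $K_n^+$ and $K_n^-$ respectively.

Let $Y_{n,j}$ be the corresponding compact piece of $X_j$. The map $G^n$ sends it into $X_{j+n}\cap\mathcal U$. So for large $j$ it is nonsingular, and hence connected as in (5). Its boundary circles are mapped by $h_j$ into $K_n^+$ and $K_n^-$.

Intersect $h_j(Y_{n,j})$ with the connected set $\mathbb P^1\setminus(K_n^+\cup K_n^-)$. The intersection is nonempty by connectedness, relatively closed by compactness, and open by the open mapping theorem. It is therefore the whole set.

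A value outside all the discs is thus taken by $h_j$ at least $N+1$ times. This is a contradiction. ∎

If $X$ has finitely many singular points, then $G^j$ moves them out of $\mathcal U$ for large $j$, so Lemma 6 applies.

For genericity, let $\mathcal B_R$ be the convex open set of smooth mean-zero potentials with $\|u\|_{C^1}<R$. By the Arzelà–Ascoli theorem and Lemma 1, $M_{u^{[j]}}\to M_0$ uniformly for $u\in\mathcal B_R$. So for $j\ge j(R)$, equation (5) describes $X_j\cap\mathcal U$ for every $u\in\mathcal B_R$. The function $d_j(u)=(z_1-z_2)^2$ is holomorphic on $\mathcal B_R$.

Take $u=\varepsilon\cos(x+2s_jy)$ with $\varepsilon\ne0$ real and small. Then $u^{[j]}=\varepsilon\cos x$. In $\mathcal U$ its curve is
$$\mu=e^{-TE},\qquad z+z^{-1}=\Delta(E),$$
with $E$ near $1/4$ and $\Delta$ the Hill discriminant. This is nonsingular because the first Mathieu gap is open. Hence $d_j(u)\ne0$.

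By analyticity along segments, the closed set $\{d_j=0\}$ is nowhere dense in $\mathcal B_R$, and also in its real part. Remove these sets for all integers $R$ and all $j\ge j(R)$. A residual set remains, and Lemma 6 applies on it. ∎

## 6. Proof of Theorem B

For $N=1$, take $u=2t$, $\psi_1=xe^{-2ty}$ and $\psi_1^*=e^{2ty}$. The gonality is $1$ and the curve moves.

For $N=2$ and $t>0$, put
$$\vartheta=\sum_{n\in\mathbb Z}e^{-n^2t+inx}>0,\qquad v=\vartheta_x/\vartheta,\qquad U=-2v_x .$$
The heat equation for $\vartheta$ gives $v_t=v_{xx}+2vv_x$.

Use the Weierstrass functions of the lattice $2\pi\mathbb Z+2it\mathbb Z$, and put $\xi=x+\pi+it$. There are constants $\kappa(t)$ and $c(t)$ with
$$v=\zeta(\xi)+\kappa\xi+c,\qquad U=2\wp(\xi)-2\kappa .$$
Here $\kappa$ is the mean of the real function $\wp$ on the line $\operatorname{Im}\xi=t$. It lies strictly between the two critical values of $\wp$ on that line. So $\wp(\alpha)=\kappa$ has a simple root $\alpha(t)$ that depends smoothly on $t$.

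For a free parameter $\alpha$, the Lamé functions
$$\phi_\pm=\frac{\sigma(\xi\pm\alpha)}{\sigma(\xi)\sigma(\alpha)}e^{\mp\zeta(\alpha)\xi}$$
satisfy $\phi_\pm''=(2\wp(\xi)+\wp(\alpha))\phi_\pm$ and $\phi_+\phi_-=\wp(\alpha)-\wp(\xi)$. With $\lambda=\wp(\alpha)+2\kappa$, put
$$\psi_\pm=e^{\lambda y}\phi_\pm\in V,\qquad\psi_\pm^*=e^{-\lambda y}\phi_\mp\in V^*.$$
The derivatives $\partial_\alpha\psi_\pm$ also lie in $V$. The addition formula for $\zeta$ gives
$$\begin{aligned}(\partial_\alpha\psi_+)\psi_+^*-(\partial_\alpha\psi_-)\psi_-^*&=\phi_+\phi_-\bigl(\zeta(\xi+\alpha)+\zeta(\xi-\alpha)+2\wp(\alpha)\xi\bigr)\\&=2\bigl(\wp(\alpha)-\wp(\xi)\bigr)\bigl(\zeta(\xi)+\wp(\alpha)\xi\bigr)-\wp'(\xi).\end{aligned}$$
At $\alpha=\alpha(t)$ this equals $v_t-2cv_x$, and $\psi_+\psi_+^*=v_x$. Choose
$$\psi_1=-(\partial_\alpha+2c)\psi_+,\quad\psi_1^*=\psi_+^*,\qquad\psi_2=\partial_\alpha\psi_-,\quad\psi_2^*=\psi_-^* .$$
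The total source is the periodic function $-v_t$, and $U_t=2\partial_x(-v_t)$.

Since $\frac14U_{xxx}-\frac32UU_x=3\kappa U_x$, the function
$$u=U\Bigl(x+3\int_1^t\kappa,\ t\Bigr)$$
solves KP with the two translated sources.

This $u$ is nonzero and tends uniformly to $0$ as $t\to\infty$, so $\iint u^2$ is not conserved. It is real, nonconstant and of mean zero, so the lowest periodic eigenvalue $E_0(t)$ of $-\partial_x^2+u$ is negative. Also $E_0(t)\to0$. Hence the largest multiplier over $z=1$, namely $e^{-TE_0(t)}$, is not constant.

Finally, the multipliers of $\psi_+$ parametrize $X$ by the punctured $\alpha$-torus, injectively over $X^\circ$. So the gonality is $2$. ∎

The motion of the curve here is the genus-one isoperiodic deformation of [GS1].

## 7. Proof of Theorem C

We first treat one point $w=(a,b)$. Let $\mathcal O$ and $\mathcal K$ denote the holomorphic and meromorphic germs at $z=a$.

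### Step 1. A path of lattices

Let $\mathcal R=\mathbb C\{t,z-a\}[(z-a)^{-1}]$. Since $\Pi$ is squarefree, Puiseux's theorem shows that $\mathcal R[\mu]/(\Pi)$ is a product of rings $\mathbb C\{t,\tau\}[\tau^{-1}]$, one for each branch of the curve. Each factor is a one-dimensional Noetherian unique factorization domain, hence a principal ideal domain.

Let $\mu$ act on $\mathcal R^m$ by $\mathsf M_t$. The resulting module is finitely generated and torsion-free. It has rank one on each factor, because the characteristic polynomial is $\Pi$. So it is free of rank one. The same is true when $\mu$ acts by $\mathsf M$.

Hence there is $g_t\in GL_m(\mathcal R)$ with $\mathsf Mg_t=g_t\mathsf M_t$. Replacing $g_t$ by $g_0^{-1}g_t$, we may assume $g_0=I$.

Put $W_t=g_t\mathcal O^m$. It is stable under $\rho_1=z$ and $\rho_2=\mathsf M(z)$, and $\rho_2$ acts on it with matrix $\mathsf M_t$. For some fixed $d\ge1$,
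$$(z-a)^d\mathcal O^m\subset W_t\subset(z-a)^{-d}\mathcal O^m .$$
Set
$$\mathcal E=\mathcal K^m/(z-a)^d\mathcal O^m,\qquad\mathcal E_0=\mathcal O^m/(z-a)^d\mathcal O^m\cong\mathbb C^n,\qquad n=md.$$

The unit $\det g_t$ is a power of $z-a$ times a nonvanishing holomorphic germ. The power is $0$ because $g_0=I$. So the image of $W_t$ in $\mathcal E$ has constant dimension $n$. It has a basis $e(t)=(e_1,\dots,e_n)$ that is holomorphic in $t$, with $e(0)$ the standard basis of $\mathcal E_0$. Write $\rho_ie=e\,r_i(t)$, with invertible matrices $r_i$.

### Step 2. A Cauchy projection

For the background $u^0$, the polynomial $\Pi$ is independent of $t$ by Theorem A(1). The operator $\partial_t-B$ commutes with $L$ and $\Lambda$, so it acts on sections of $\mathcal F_z(t)$.

Solving a finite-dimensional linear ODE, we can choose the frame (2) with $F_t=BF$. Then $\mathsf M$ is independent of $t$, and the dual frame satisfies $F_t^*=-B^\dagger F^*$.

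Extend $\beta$ to a closed form in $(x,y,t)$ by adding $J_B\,dt$. Here $J_B$ is the bilinear differential expression with $\partial_xJ_B=\psi^*Bf-(B^\dagger\psi^*)f$. Put
$$H(z',z)=z'\int_x^{x+2\pi}F^*(z')F(z)\,dx'.$$
Then $H(z,z)=I$ and $dH=(z-z')\beta(F(z),F^*(z'))$.

For $v\in\mathcal K^m$ define
$$f_v=\operatorname*{res}_{z=a}F(z)v(z)\,dz,\qquad(Pv)(z')=\frac1{2\pi i}\oint\frac{H(z',z)v(z)}{z-z'}\,dz,$$
where the small contour encloses $a$ and $z'$. For holomorphic $v$ we have $f_v=0$ and $Pv=v$. Thus $f_v$ is defined for $v\in\mathcal E$, and $P$ induces a projection $\mathcal E\to\mathcal E_0$ that depends on $(x,y,t)$.

Let $\Psi^*$ be the class of $F^*$ in $\mathcal E_0$. It is a column of $n$ adjoint solutions. The definitions and (2) give
$$d(Pv)=\beta(f_v,\Psi^*),\qquad\gamma_if_v=f_{\rho_iv},\qquad\gamma_iP=\rho_i^{-1}P\rho_i,\qquad\gamma_i\Psi^*=\rho_i^{-1}\Psi^*. \tag{6}$$

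### Step 3. The solution

Put $\Psi=(f_{e_1},\dots,f_{e_n})$ and $\Omega=Pe$. By (6),
$$\gamma_i\Psi=\Psi r_i,\qquad\gamma_i\Omega=\rho_i^{-1}\Omega r_i.$$
At $t=0$ we have $\Omega=I$. For small $|t|$, $\Omega$ is therefore invertible on a period cell, and hence everywhere. Define
$$u=u^0-2\partial_x^2\log\det\Omega,\qquad\tilde f_v=f_v-\Psi\Omega^{-1}Pv,\qquad\tilde\Psi^*=\Omega^{-1}\Psi^*. \tag{7}$$
The function $u$ is smooth and doubly periodic, and $u(0)=u^0(0)$.

If $e$ is frozen, then $d\Omega=\beta(\Psi,\Psi^*)$, and (7) is the classical binary Darboux transformation [MS, OS]. The Darboux theorem states that $\tilde f_v$ and $\tilde\Psi^*$ solve the heat equation and its adjoint with potential $u$. It also states that $u$ solves the same source-free flow, with $B$ replaced by
$$(\mathcal PB\mathcal P^{-1})_+,\qquad\mathcal P=1-\Psi\Omega^{-1}\partial_x^{-1}\Psi^*.$$
The transformation laws above show that this operator has periodic coefficients.

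As in [CDM], the time dependence of the parameters produces the sources. Differentiation gives
$$\partial_x(\Omega^{-1}Pv)=\tilde\Psi^*\tilde f_v. \tag{8}$$
The additional term in $u_t$ is therefore
$$-2\partial_x^2\operatorname{tr}(\Omega^{-1}P\dot e)=-2\partial_x\sum_{k=1}^n\tilde f_{\dot e_k}\tilde\Psi_k^* .$$

We have $\gamma_i\tilde f_v=\tilde f_{\rho_iv}$, $\tilde f_{e_k}=0$, and $\rho_i\dot e=\dot e\,r_i+e\,\dot r_i$. So $\gamma_i$ multiplies the row $(\tilde f_{\dot e_k})$ on the right by $r_i$. It multiplies the column $\tilde\Psi^*$ on the left by $r_i^{-1}$. Hence $u$ solves (1) with a balanced source, and $D_u$ is conserved.

### Step 4. The new local monodromy

Let $V_w$ be the joint generalized eigenspace of $\Lambda$ with multipliers $w$, in the space $V$ of $u(t)$. We show that $v\mapsto\tilde f_v$ is an isomorphism $\mathcal K^m/W_t\to V_w$.

Suppose $\tilde f_v=0$. By (8), $\Omega^{-1}Pv$ is constant on the line $y=0$. After subtracting an element of $W_t$ from $v$, we have $Pv=0$ and $f_v=0$ on that line.

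If $v$ had a pole of order $l\ge1$ with leading coefficient $v_{-l}$, then $(\gamma_1-a)^{l-1}f_v=F(a)v_{-l}$ would be nonzero on the line. So $v$ is holomorphic, and $v=Pv=0$ in $\mathcal E$. This proves injectivity.

Since $D$ is conserved, the kernel of $\gamma_1-a$ in $V_w$ has dimension $m$. The kernel of $(\gamma_1-a)^l$ then has dimension at most $ml$. It is filled by the image of $(z-a)^{-l}W_t/W_t$. This proves surjectivity.

Let $\mathsf M'$ be the local monodromy matrix of $u(t)$. The same argument, using the frame of $u(t)$ and no dressing, identifies $V_w$ with $\mathcal K^m/\mathcal O^m$, where $\gamma_2$ acts by $\mathsf M'$.

An automorphism of $\mathcal K^m/\mathcal O^m$ commuting with $z$ is given by an element of $GL_m(\mathbb C[[z-a]])$. So $\mathsf M'$ and $\mathsf M_t$ are formally conjugate. The conjugacy equation is linear over $\mathcal O$. By Smith normal form it has a convergent solution with the same constant term. Thus $\mathsf M'$ and $\mathsf M_t$ are holomorphically conjugate.

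### Step 5. Several points

Take direct sums of the spaces $\mathcal E$, $\mathcal E_0$ and $W_t$ over the points $w_i=(a_i,b_i)$. Let $f_v$ be the sum of the residues. Define the $(i,l)$ block of $P$ by the same integral, using $F_i^*(z')F_l(z)$ and a small contour about $a_l$.

For $i\ne l$ this block kills holomorphic germs. If $a_i\neq a_l$, this is Cauchy's theorem. If $a_i=a_l$, it holds because distinct spectral subspaces pair to zero. So $P$ is again a projection satisfying (6), and Steps 3 and 4 apply unchanged.

### Step 6. Complete gluing

We use the theorem of Altman, Iarrobino and Kleiman [AIK]: on an integral projective plane curve, every torsion-free sheaf of rank one is a flat limit of line bundles.

By finite determinacy, the reduced germ $(X,w)$ is isomorphic to a germ of an integral projective plane curve. The module $\mathcal O^m$, with $\mu$ acting by $\mathsf M$, is torsion-free of rank one over the local ring. It is therefore isomorphic to an ideal of finite colength, and so is the stalk of such a sheaf.

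Choose a flat deformation of this sheaf over a $t$-disc whose other members are line bundles. Its stalk at $(w,0)$ is free of rank $m$ over $\mathbb C\{t,z-a\}$. Multiplication by $\mu$ gives a family $\mathsf M_t(z)$ with $\mathsf M_0=\mathsf M$ and $\Pi(z,\mathsf M_t)=0$. The roots of $\Pi$ are simple for $z\neq a$, so by continuity the characteristic polynomial remains $\Pi$.

For $t\ne0$ the module is cyclic, so $\mathsf M_t(a)-b$ has corank one. Applying Steps 1–5 to these families proves the last assertion of Theorem C. ∎

## 8. Proof of Theorem D

Group the sources with equal energies, so that the $E_k$ are distinct. The $k$-th source $S_k$ lies in the three-dimensional solution space $Q_k$ of
$$S'''=4(u-E_k)S'+2u'S.$$
This space is the symmetric square of the solution space of the Hill equation at $E_k$.

Let $Y(E)$ be the transfer matrix over $[0,2\pi]$, and let $\Delta=\operatorname{tr}Y$. Call $k$ *special* if $Y(E_k)$ is not diagonalizable. In that case $\Delta(E_k)=\pm2$.

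For $\mathbf S=(S_k)\in\bigoplus Q_k$, put
$$s=\sum_k\frac{S_k}{E_k-E},\qquad C_{\mathbf S}(E)=\begin{pmatrix}-s'/2&s\\(u-E)s-s''/2&s'/2\end{pmatrix}\Bigg|_{x=0}.$$
The variation $\delta\phi=s\phi'-\frac12s'\phi$ of solutions of the Hill equation corresponds to
$$\delta u=-\tfrac12s'''+2(u-E)s'+u's=2\sum S_k'.$$
With $\nabla=\gamma_1-1$, this variation of $u$ on $[0,2\pi]$ gives
$$\delta Y=C_{\gamma_1\mathbf S}Y-YC_{\mathbf S},\qquad\delta\Delta=\operatorname{tr}(C_{\nabla\mathbf S}Y). \tag{9}$$
The KdV term does not change $\Delta$.

**Claim.** Suppose $\mathbf R\ne0$ is supported on special indices, $\nabla\mathbf R=0$, and $\sum R_k'=0$. Then $\operatorname{tr}(C_{\mathbf R}Y)$ cannot have a zero at every special $E_k$.

*Proof.* By (9), the traceless matrix $C=C_{\mathbf R}$ commutes with $Y$. Hence $C=h(E)(Y-\Delta/2)$ with $h$ meromorphic. At a special $E_k$ we have $Y-\Delta/2\ne0$, so $h$ has at most a simple pole there. Moreover
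$$\operatorname{tr}C^2=h\operatorname{tr}(CY)=\tfrac12h^2(\Delta^2-4).$$
The left side is rational, is $O(1/E)$ at infinity, and has poles only at special energies. If $\operatorname{tr}(CY)$ vanished at all of them, then $\operatorname{tr}C^2$ would have no poles and would be zero. Then $h=0$ and $C=0$.

Taking residues, each $R_k$ would vanish at $x=0$ together with its first two derivatives. So $\mathbf R=0$, a contradiction. ∎

Now fix $t$. Since $\sum S_k'$ is periodic, we may replace $\mathbf S$ by its component in the generalized $1$-eigenspace of $\gamma_1$ without changing $\sum S_k'$. Then $\nabla$ acts nilpotently on $\mathbf S$, and $\nabla\mathbf S$ is supported on special indices.

If $\nabla\mathbf S=0$, then $\partial_t\Delta\equiv0$ by (9).

Otherwise let $e\ge1$ be maximal with $\mathbf R=\nabla^e\mathbf S\ne0$. The Claim applies to $\mathbf R$. If $e\ge2$, then $\nabla^{e-1}\mathbf S$ induces the zero variation of $u$. Formula (9) then gives $\operatorname{tr}(C_{\mathbf R}Y)\equiv0$, contradicting the Claim.

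So $e=1$, and for some $k$,
$$\Delta(E_k,t)=\pm2,\qquad\partial_t\Delta(E_k,t)\ne0 .$$
Since the $E_k$ are constant, such a time $t$ is a simple zero of one of finitely many smooth functions. There are only countably many such times. At all other times $\partial_t\Delta\equiv0$, and by continuity this holds at every time. ∎
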